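# A short proof of the orbital stability of degree-2 Rossby–Haurwitz waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Wang and Zuo proved that degree-2 Rossby–Haurwitz waves are orbitally stable in $L^p$ for $1<p<\infty$. We give a short proof of their full theorem that can be checked by hand. Earlier proofs invert a system of moments of the vorticity. We instead expand the wave at its maximum point and read its coefficients off the distribution function. We also disprove a rigidity conjecture of Cao, Wang and Zuo by an explicit example.

## 1. Introduction

Let $S\subset\mathbb R^3$ be the unit sphere, with points $\xi=(x,y,z)$. Let $\sigma$ be the area measure normalized to total mass one, and write $\langle u\rangle=\int_S u\,d\sigma$. Let $\mathbb E_j$ be the space of spherical harmonics of degree $j$, and let $P_j$ be the orthogonal projection onto it. Put
$$G=(-\Delta)^{-1}=\sum_{j\ge1}\frac{P_j}{j(j+1)}.$$
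We write $u\sim v$ if $u$ and $v$ are equimeasurable, that is, if $\sigma\{u>s\}=\sigma\{v>s\}$ for all $s$.

On a sphere rotating with speed $\omega$, the absolute vorticity $\zeta$ of an ideal fluid has mean zero and satisfies
$$\partial_t\zeta+\{\omega z-G\zeta,\ \zeta\}=0,\qquad \{u,v\}:=J\nabla u\cdot\nabla v, \tag{1}$$
where $J$ rotates tangent vectors through $\pi/2$. A degree-2 Rossby–Haurwitz wave is a solution with initial value $\alpha z+Y$, where $Y\in\mathbb E_2$. It rotates rigidly about the $z$-axis.

**Theorem** (Cao–Wang–Zuo [3, Theorems 2.1 and 2.3]). *Let $\omega,\alpha\in\mathbb R$, $Y\in\mathbb E_2$, $1<p<\infty$, and $f=\alpha z+Y$. Let $\Gamma$ be the group of rotations about the $z$-axis if $\alpha\neq0$, and let $\Gamma=SO(3)$ if $\alpha=0$. Put*
$$\rho(u)=\min_{R\in\Gamma}\|u-f\circ R\|_p .$$
*For every $\varepsilon>0$ there is $\delta>0$ such that every smooth solution of (1) with $\rho(\zeta_0)<\delta$ satisfies $\rho(\zeta_t)<\varepsilon$ for all $t>0$.*

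### Previous work

Constantin and Germain [4] conjectured orbital stability. They proved stability of the zonal waves with $\alpha\ne0$ under perturbations with uniformly bounded vorticity.

The conservation laws keep a perturbed solution near the set
$$\Sigma=\{h\in\alpha z+\mathbb E_2:\ h\sim f\}.$$
The main difficulty is to show that the solution cannot drift along $\Sigma$ away from the orbit of $f$.

- Cao, Wang and Zuo [3] prove that $\Sigma$ is stable by Burton's variational method for rearrangements [1]. For $\alpha\neq 0$, they isolate the orbit in $\Sigma$ by computing the moments of orders $2,\dots,7$ with Maple and analysing a system of six polynomial equations. The case $\alpha=0$ has a separate proof.
- Cao and Wang [2] give a more concise and more general variational proof that $\Sigma$ is stable. They refer to [3] for the isolation of the orbit.
- Delgadino and Melzi [5] give the simplest earlier proof that I know, following Wirosoetisno–Shepherd [8] and Elgindi [6]. It is set in $L^2$, where it also gives power-type stability estimates. They express moments in terms of the coefficients of $Y$ and invert this map locally, using a second-order inverse function lemma where the Jacobian degenerates. Again $\alpha=0$ is treated separately.

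### What is new

The new ingredient is Lemma 1 and its proof. We put the pole of the coordinate system at a maximum point of the function, rather than on the axis of rotation. The areas of the superlevel sets near the maximum leave at most two values for the Hessian determinant there. One quadratic identity then gives four of the five coefficients, and the third moment gives the last.

This removes the moments of order greater than three, the polynomial elimination, and the analysis of Jacobians. One argument covers all $\alpha$, $Y$ and $p$. The dynamical step, Lemma 2, is the known energy–enstrophy argument combined with a truncation. It needs no variational theory. Apart from the basic conservation laws, the only analytic tool is the Sobolev inequality. Like [3], and unlike [5], we give no rate.

Section 5 is not needed for the Theorem. It shows that Lemma 1 is sharp and disproves a conjecture in [3].

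## 2. Conservation laws

Let
$$H(u)=\langle u\,Gu\rangle=\|\nabla Gu\|_2^2=\sum_{j\ge1}\frac{\|P_ju\|_2^2}{j(j+1)} .$$
Smooth solutions of (1) satisfy
$$\zeta_t\sim\zeta_0,\qquad H(\zeta_t)=H(\zeta_0),\qquad \|P_1\zeta_t-\alpha z\|_2=\|P_1\zeta_0-\alpha z\|_2. \tag{2}$$

These laws are standard [4, §2.4], and we recall the proof. The first holds because $\zeta$ is transported by a divergence-free field. For $\ell\in\mathbb E_1$, the operator $\{\ell,\cdot\}$ generates rotations, so it is skew-adjoint and commutes with $G$ and $P_1$. Hence $\langle\zeta\{\ell,G\zeta\}\rangle=0$. Since $\langle u\{v,w\}\rangle$ is alternating in $u,v,w$, testing (1) against $G\zeta$ and against $\mathbb E_1$ gives
$$\frac{d}{dt}H(\zeta)=0,\qquad \partial_tP_1\zeta=-\omega\{z,P_1\zeta\}.$$
The second equation says that $P_1\zeta$ rotates about the $z$-axis. This proves (2).

Let $p'=p/(p-1)<\infty$. For bounded $u$, the Hölder and Sobolev–Poincaré inequalities give
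$$H(u)\le\|u\|_p\|Gu\|_{p'}\le C_p\|u\|_p\,H(u)^{1/2}.$$
Thus the seminorm $H^{1/2}$ satisfies
$$H(u)^{1/2}\le C_p\|u\|_p. \tag{3}$$

## 3. Recovering a quadratic function from its distribution

**Lemma 1.** *The functions $h\in\mathbb E_1\oplus\mathbb E_2$ with a given distribution function and a given value of $\|P_1h\|_2$ form at most two $O(3)$-orbits.*

**Proof.** Call a quantity *known* if it is determined by these data. The numbers
$$M=\max h,\qquad A=3\|P_1h\|_2^2,\qquad B=15\|P_2h\|_2^2=15\langle h^2\rangle-5A$$
are known.

*Step 1: expansion at a maximum.* Rotate so that $h(e)=M$, where $e=(0,0,1)$. Regard $h$ as a polynomial of degree at most two on $\mathbb R^3$. Its gradient at $e$ is parallel to $e$, and $e\cdot(\xi-e)=-\frac12|\xi-e|^2$ on $S$. Taylor's formula therefore gives a quadratic form $K$ on $\mathbb R^3$ such that
$$M-h(\xi)=K(\xi-e)\qquad(\xi\in S).$$
Every non-horizontal vector is a multiple of a chord $\xi-e$, so $K$ is positive semidefinite. (This is the classical optimality condition for a quadratic function on a sphere; see [7].)

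Rotate about the $z$-axis to diagonalize $K$ on the $xy$-plane, and change the signs of $x$ and $y$ if necessary. Then
$$M-h=k(x^2+y^2)+d(x^2-y^2)+c(1-z)^2+w(1-z)\ell,\qquad \ell=x\cos\beta+y\sin\beta, \tag{4}$$
where $k\ge d\ge0$, $w\ge0$ and $0\le\beta\le\pi/2$. If $dw=0$ we take $\beta=0$, using a further rotation when $d=0$. It suffices to show that there are at most two possibilities for $(k,c,d,w,\beta)$.

*Step 2: $D=k^2-d^2$ has at most two possible values.* Near $e$, with $r^2=x^2+y^2$,
$$M-h=(k+d)x^2+(k-d)y^2+O(r^3),\qquad 4\pi\,d\sigma=(1+O(r^2))\,dx\,dy. \tag{5}$$

Suppose $D>0$. Then $\dim\ker K\le1$, so the set of maximum points, $S\cap(e+\ker K)$, has $N=1$ or $N=2$ elements. If $e'$ is a second maximum point, consider the reflection that exchanges $e$ and $e'$. It moves each point by a multiple of $e'-e\in\ker K$, so it preserves $h$. For small $s>0$, the set $\{h>M-s\}$ therefore consists of $N$ congruent pieces, which shrink to the maximum points as $s\to0$. By (5) and the formula for the area of an ellipse, each piece has measure $(1+o(1))\,s/(4\sqrt D)$. Hence
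$$m:=\lim_{s\downarrow0}\frac{s}{4\,\sigma\{h>M-s\}}=\frac{\sqrt D}{N}.$$

Suppose $D=0$. For any $\eta>0$ and all small $s$, (5) shows that the projection of $\{h>M-s\}$ to the $xy$-plane contains the ellipse $(2k+\eta)x^2+\eta y^2<s$. This ellipse has area $\pi s/\sqrt{\eta(2k+\eta)}$. Since $\eta$ is arbitrary, the limit $m$ exists and equals $0$.

In both cases $m$ is known and $D\in\{m^2,4m^2\}$.

*Step 3: $D$ determines $k,c,d,w$.* Using $x^2+y^2=1-z^2$, split (4) into spherical harmonics of degrees $0$, $1$ and $2$:
$$M-h=\tfrac23(k+2c)+\big[w\ell-2cz\big]+\big[(c-k)(z^2-\tfrac13)+d(x^2-y^2)-wz\ell\big].$$
The six terms are mutually orthogonal. Since $\langle h\rangle=0$, $\langle z^2\rangle=\frac13$, $\langle z^4\rangle=\frac15$ and $\langle x^2y^2\rangle=\frac1{15}$, we get
$$M=\tfrac23(k+2c),\qquad A=4c^2+w^2,\qquad B=\tfrac43(c-k)^2+4d^2+w^2 .$$
Consequently
$$B-A+4D+\tfrac32M^2=\tfrac43(c-k)^2-4c^2+4k^2+\tfrac23(k+2c)^2=6k^2. \tag{6}$$
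So $D$ determines $k\ge0$. Then $M$ gives $c$, $D$ gives $d\ge0$, and $A$ gives $w\ge0$.

*Step 4: the third moment determines $\beta$.* We may assume $dw>0$. Let $\varphi$ be the longitude, so that $d\sigma=dz\,d\varphi/4\pi$. Formula (4) reads
$$M-h=q_0+q_1\cos(\varphi-\beta)+q_2\cos2\varphi,$$
where the functions
$$q_0=k(1-z^2)+c(1-z)^2,\qquad q_1=w(1-z)\sqrt{1-z^2},\qquad q_2=d(1-z^2)$$
were determined in Step 3. Cubing and averaging in $\varphi$ gives
$$\langle(M-h)^3\rangle=\big\langle q_0^3+\tfrac32q_0(q_1^2+q_2^2)\big\rangle+\tfrac34\langle q_1^2q_2\rangle\cos2\beta .$$
The left side is known and $\langle q_1^2q_2\rangle>0$. This determines $\cos 2\beta$, and hence $\beta\in[0,\pi/2]$. ∎

## 4. Proof of the Theorem

The next lemma is the energy–enstrophy argument of [8, 4]. A truncation, similar in spirit to the cut-off moments in [5], makes it work for every $p$.

**Lemma 2.** *Let $\zeta^n$ be smooth solutions of (1) with $\zeta_0^n\to f$ in $L^p$, and let $t_n\ge0$. Then a subsequence of $\zeta^n_{t_n}$ converges in $L^p$ to an element of $\Sigma$.*

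**Proof.** Let $L=\|f\|_\infty$, and let $T(s)$ be the point of $[-L,L]$ nearest to $s$. Put $u_n=T(\zeta^n_{t_n})$. Since $\zeta^n_{t_n}\sim\zeta^n_0$,
$$\|u_n-\zeta^n_{t_n}\|_p=\|T(\zeta^n_0)-\zeta^n_0\|_p\le\|f-\zeta_0^n\|_p\to0. \tag{7}$$
For the same reason, every Lipschitz function $F$ on $[-L,L]$ satisfies
$$\langle F(u_n)\rangle=\langle F(T(\zeta_0^n))\rangle\to\langle F(f)\rangle. \tag{8}$$
In particular, $\langle u_n\rangle\to0$ and $\|u_n\|_2\to\|f\|_2$. By (2), (3), (7) and the boundedness of $P_1:L^p\to\mathbb E_1$, we also have $H(u_n)\to H(f)$ and $P_1u_n\to\alpha z$.

For every $u\in L^2$,
$$\|u\|_2^2-6H(u)-\langle u\rangle^2+2\|P_1u\|_2^2=\sum_{j\ge3}\Big(1-\frac{6}{j(j+1)}\Big)\|P_ju\|_2^2\ \ge\ \frac12\sum_{j\ge3}\|P_ju\|_2^2 .$$
At $u=u_n$, the left side tends to its value at $f$, which is $0$. Hence $u_n-\alpha z-P_2u_n\to0$ in $L^2$.

The sequence $P_2u_n$ is bounded in the finite-dimensional space $\mathbb E_2$. So a subsequence of $u_n$ converges in $L^2$ to some $h\in\alpha z+\mathbb E_2$. Since $|u_n|\le L$, it also converges in $L^p$. By (8), $h\sim f$. By (7), $\zeta^n_{t_n}\to h$ in $L^p$ along this subsequence. ∎

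**Proof of the Theorem.** By Lemma 1, $\Sigma$ lies in at most two $O(3)$-orbits, and hence in at most four $SO(3)$-orbits. Suppose that $h$ and $h\circ R$ both lie in $\Sigma$, with $R\in SO(3)$. Then $R$ preserves their common linear part $\alpha z$, so $R\in\Gamma$ and $\rho(h\circ R)=\rho(h)$. Thus $\rho$ takes at most four values on $\Sigma$.

Suppose the Theorem fails for some $\varepsilon>0$. It then fails for every smaller $\varepsilon$, so we may assume $\varepsilon\notin\rho(\Sigma)$. There are solutions $\zeta^n$ with $\rho(\zeta^n_0)\to0$ and, by continuity in time, times $t_n$ with $\rho(\zeta^n_{t_n})=\varepsilon$.

Since $\Gamma$ is compact, we may assume that $\zeta_0^n\to f\circ R$ in $L^p$ for some $R\in\Gamma$. Replacing $f$ by $f\circ R$ changes neither $\rho$ nor $\Sigma$. Lemma 2 now gives $h\in\Sigma$ with $\rho(h)=\varepsilon$, a contradiction. ∎

## 5. Two orbits can occur

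In the remark after their Proposition 6.2, Cao, Wang and Zuo [3] conjecture that, for $\alpha\ne0$, the set $\Sigma$ is a single orbit of the orthogonal group of the $xy$-plane. The following example disproves this. It also shows that "two" in Lemma 1 cannot be replaced by "one".

**Proposition 3.** *The functions*
$$f_\pm=z\pm\tfrac12(3z^2-1)+\sqrt2\,(x^2-y^2)\ \in\ z+\mathbb E_2$$
*are equimeasurable, but they lie in different $O(3)$-orbits.*

**Proof.** An orthogonal map taking one function to the other would preserve the linear part $z$, and so would fix $e$. But $f_+(e)=2$ and $f_-(e)=0$.

Since $f_-(x,y,z)=-f_+(y,x,-z)$, it remains to show that the distribution of $f_+$ is even. Put $a=\sqrt2+1$ and $b=\sqrt2-1$, so that $ab=1$. Then
$$2f_++4=U\cos^2\varphi+V\sin^2\varphi,\qquad U=(a+bz)^2,\quad V=(b+az)^2 .$$
Here $U-V=4\sqrt2\,(1-z^2)$, and $0\le V\le U\le8$ for $|z|\le1$. In particular $|f_+|\le2$.

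For fixed $z\in(-1,1)$ and uniformly distributed $\varphi$, the variable $s=2f_++4$ has density $\pi^{-1}[(U-s)(s-V)]^{-1/2}$ on $(V,U)$. Let $0<|t|<2$ and $\tau=\sqrt{2t+4}$. The density of $f_+$ at $t$ is then
$$\mu(t)=\frac1\pi\int_{\{V<\tau^2<U\}}\frac{dz}{\sqrt{(U-\tau^2)(\tau^2-V)}} .$$
The condition $V<U$ already forces $|z|<1$. The quartic under the root equals $-\prod_{i=1}^4(z-r_i)$, where $r_1<r_2<r_3<r_4$ are given by
$$r_1=-a(\tau+a),\qquad \{r_2,r_3\}=\{a(\tau-a),\,-b(\tau+b)\},\qquad r_4=b(\tau-b).$$
The domain of integration is $(r_3,r_4)$, and $r_3=a(\tau-a)$ exactly when $t>0$. The substitution $v=(r_4-r_1)(r_4-r_2)\dfrac{z-r_3}{r_4-z}$ gives
$$\mu(t)=\frac1\pi\int_0^\infty\frac{dv}{\sqrt{v(v+\lambda)(v+\nu)}},$$
where
$$\nu=(r_4-r_1)(r_3-r_2)=8|\tau^2-4|=16|t|$$
and
$$\lambda=(r_4-r_2)(r_3-r_1)=\begin{cases}4\tau^2, & t>0,\\ 32-4\tau^2, & t<0.\end{cases}$$
In both cases $\lambda=16+8|t|$. Hence $\mu(t)=\mu(-t)$. ∎

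These two functions realize the two alternatives in Step 2 of Lemma 1. The function $f_+$ has one maximum point, with $D=2$. The function $f_-$ has two, with $D=8$.
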